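\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\gcat}{gcat}
\DeclareMathOperator{\plgcat}{plgcat}

\title{NP-completeness of PL geometric category in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The PL geometric category $\plgcat(P)$ counts how many PL collapsible
subpolyhedra are needed to cover a polyhedron $P$. Skotnica and Tancer proved
that deciding $\plgcat(P)\le 2$ is NP-hard for $2$-polyhedra. They left open
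whether the problem belongs to NP, and even whether it is decidable.

We prove that it belongs to NP, and that it is NP-complete already for
contractible $2$-polyhedra. A cover of $P$ by two collapsible subpolyhedra may
need exponentially many simplices. We show, however, that after collapsing all
free edges, a cover can be found in a triangulation of linear size whenever one
exists. This bound and the new reduction both follow from one inequality for
covers with minimal overlap.
\end{abstract}

\section{Introduction}

Covering a space by few simple pieces is a classical way of measuring its
complexity. It leads to the Lusternik--Schnirelmann category and its
relatives~\cite{CLOT}. For a compact connected polyhedron $P$, the
\emph{geometric category} $\gcat(P)$ is the least size of a cover of $P$ by
contractible subpolyhedra. Borghini~\cite{Bor} defined the \emph{PL geometric
category} $\plgcat(P)$ by requiring the pieces to be PL collapsible, and he
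proved that $\plgcat(P)\le\dim P+1$.

In dimension $2$, the case $\plgcat(P)=1$ is recognized in polynomial time by
greedy collapsing~\cite[Proposition~1]{ST}. The remaining task is to tell $2$
from $3$. Borghini did this for complexes of one-relator presentations; see
also Ancel and Sparks~\cite{AS1,AS2}. Skotnica and
Tancer~\cite[Theorem~2]{ST} showed that the task is NP-hard in general. As the
pieces may come from an arbitrarily fine subdivision, the definition gives no
algorithm, and both membership in NP and decidability were left open
in~\cite{ST}. We know of no later progress on these questions. We answer both,
and we also strengthen the hardness result.

\begin{theorem}\label{t:main}
For a connected $2$-polyhedron $P$ given by a triangulation with $n$ simplices,
consider the problem of deciding whether $\plgcat(P)\le2$.
\begin{enumerate}[(i)]
\item The problem belongs to NP, with certificates of $O(n\log n)$ bits. In
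particular, $\plgcat(P)$ can be computed in time $2^{O(n\log n)}$.
\item The problem is NP-hard even if $P$ is promised to be contractible.
\end{enumerate}
In particular, the problem is NP-complete.
\end{theorem}

The instances in~\cite{ST} arise by attaching tori to the complexes of Goaoc,
Pat\'ak, Pat\'akov\'a, Tancer and Wagner~\cite{GPPTW}, and they have large
second homology. Our reduction is independent of these constructions. All its
instances have Lusternik--Schnirelmann category and geometric category $1$.

The obstacle to membership in NP named in~\cite{ST} is the lack of a bound on
the size of the two pieces. In fact, no polynomial bound exists.

\begin{proposition}\label{p:exp}
For every $k\ge1$ there is a $2$-polyhedron $P$ with $\plgcat(P)=2$ which can
be triangulated with $O(k)$ simplices, while every triangulation of $P$ that is
a union of two collapsible subcomplexes has at least $2^k$ edges.
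\end{proposition}

This growth is caused entirely by free edges. We will see that collapsing them
does not change the answer to our problem, and without them the bound is
linear.

\begin{theorem}\label{t:linear}
Let $K$ be a connected $2$-complex with $n$ simplices in which every edge lies
in at least two triangles. If $\plgcat(|K|)\le2$, then $|K|$ has a
triangulation with $O(n)$ simplices which is a union of two collapsible
subcomplexes.
\end{theorem}

The triangulation need not be a subdivision of $K$, so our certificate also has
to show that the two complexes are PL homeomorphic. The same method applies to
the geometric category.

\begin{corollary}\label{c:gcat}
For connected $2$-polyhedra $P$, deciding whether $\gcat(P)\le2$ is Turing
equivalent to deciding whether $P$ is contractible.
\end{corollary}

To our knowledge, decidability of the latter problem is still open.

Our starting point is an idea of Borghini~\cite{Bor}. For his inner-connected
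polyhedra, he collapses the two pieces until they meet in a graph, and he
compares the leaves and vertex degrees of this graph with its homology. We use
a form of this argument that applies to every complex without free edges and
gives a numerical bound (Proposition~\ref{p:minimal}). Describing a $2$-complex
by surfaces attached to a graph is classical; see Whittlesey~\cite{Whi}, and
\cite{OWW} for an algorithmic treatment. Gadgets that block each other's free
edges are common in hardness proofs for collapsing, for example
in~\cite{EG,GPPTW}. Bauer and Rathod~\cite{BR} use modified dunce hats in this
way to encode acyclicity of digraphs, as we do.

\paragraph{Organization.}
Section~\ref{s:covers} contains the common tools and the proof of
Proposition~\ref{p:exp}. In Section~\ref{s:NP} we prove Theorem~\ref{t:linear},
Theorem~\ref{t:main}(i) and Corollary~\ref{c:gcat}. In Section~\ref{s:hard} we
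prove Theorem~\ref{t:main}(ii).

\section{Preliminaries}\label{s:prelim}

\paragraph{Complexes and subdivisions.}
We use basic PL topology as in~\cite{RS}. A \emph{complex} is a finite
simplicial complex of dimension at most $2$, possibly empty or disconnected. A
\emph{triangulation} of a polyhedron $P$ is a complex $K$ with a PL
homeomorphism $|K|\to P$. Any finitely many subpolyhedra of $|K|$ are
subcomplexes of some subdivision of $K$. The \emph{degree} $\deg e$ of an edge
is the number of triangles containing it. An edge is \emph{free} if its degree
is $1$ and \emph{singular} if its degree is at least $3$. Unless stated
otherwise, homology and Betti numbers $b_i$ are taken over $\Z_2$.

For a set $V$ of vertices of $K$, let $K[V]$ be the induced subcomplex. Let
$N(V)$ be the union of the closed stars of the vertices of $V$ in the
barycentric subdivision $\sd K$. It is standard that $N(V)$ deformation
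retracts to $|K[V]|$. A simplex of $K$ lies in $N(V)$ if and only if it belongs
to $K[V]$. Recall also that every subcomplex becomes induced after a
barycentric subdivision.

\begin{observation}\label{o:disk}
Let $\Delta$ be the barycentric subdivision of a triangulated disk. Then
$\partial\Delta$ is an induced subcomplex, the interior vertices induce a
connected graph, and every boundary vertex has an interior neighbor.
\end{observation}

\begin{proof}
The first statement was just recalled. Every vertex is equal or adjacent to the
barycenter of a triangle, and these barycenters are connected to each other
through the midpoints of interior edges.
\end{proof}

\paragraph{Collapsibility and cores.}
An \emph{elementary collapse} removes two simplices $\sigma\subsetneq\tau$,
where $\tau$ is the only simplex properly containing $\sigma$. A complex is
\emph{collapsible} if such steps reduce it to a vertex, and a polyhedron is
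\emph{PL collapsible} if it has a collapsible triangulation.

Call a complex \emph{locked} if each of its simplices is a face of a triangle
and it has no free edge. A union of locked subcomplexes is locked. Hence $K$
has a largest locked subcomplex, possibly empty, which we denote by $\core K$.
The next lemma restates the well-known facts on greedy collapsing; compare
\cite[Section~3]{ST}.

\begin{lemma}\label{l:core}
Let $K$ be a complex.
\begin{enumerate}[(i)]
\item The locked subcomplexes of a subdivision of $K$ are exactly the
subdivided locked subcomplexes of $K$.
\item Every subcomplex $L$ of $K$ collapses, through free edges, to a complex
consisting of $L\cap\core K$ and some further edges and vertices.
\item $K$ is collapsible if and only if it is contractible and
$\core K=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a locked subcomplex of the subdivision contains a small
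triangle inside a triangle $\tau\in K$. Then it contains the neighbors of this
triangle across all edges interior to $\tau$, and hence all of $\tau$. It
remains to note that a complex is locked if and only if its subdivision is.

(ii) Collapse $L$ through free edges outside $\core K$ as long as possible.
This removes no simplex of $\core K$. The remaining triangles together with
$\core K$ form a locked complex, so they all belong to $\core K$.

(iii) No simplex of a locked subcomplex can be the first one of that subcomplex
to be removed by a collapse. Thus a collapsible complex has empty core, and it
is contractible. Conversely, a contractible complex with empty core collapses
to a tree by~(ii).
\end{proof}

By (i), the core of a polyhedron is well defined and is preserved by PL
homeomorphisms. Moreover, the core of a subpolyhedron $Q\subseteq|K|$ is the
largest locked subcomplex of $K$ contained in $Q$. By (iii), we need not
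distinguish between collapsibility and PL collapsibility.

\paragraph{Surfaces.}
We use two standard consequences of the classification of compact PL surfaces.

\begin{enumerate}
\item[(S1)] Let $F,F'$ be compact connected surfaces. Let $B$ consist of
$\partial F$ and finitely many interior points, and let $B'\subseteq F'$ be of
the same form. A PL homeomorphism $h\colon B\to B'$ extends to a PL
homeomorphism $F\to F'$ if and only if $\chi(F)=\chi(F')$ and either both
surfaces are nonorientable, or both can be oriented so that $h$ preserves the
induced orientation of the boundary.

\item[(S2)] Let $F$ be a compact connected surface with $m\ge1$ marked points,
at least three on each boundary circle. Then $F$ has a triangulation with
$O(m+2-\chi(F))$ simplices in which all marked points are vertices and all
boundary vertices are marked.
\end{enumerate}
For (S2), build a model from a sphere, using a bounded number of simplices for
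each handle, crosscap, hole and marked point. Then transfer it to $F$ by (S1).

\section{Covers of 2-complexes}\label{s:covers}

It is convenient to allow disconnected pieces, because they are easier to
shrink.

\begin{definition}[Good complexes, splitting]\label{d:good}
A complex or a polyhedron is \emph{good} if all its components are contractible
and its core is empty; equivalently, if all its components are collapsible. A
polyhedron \emph{splits} if it is a union of two good subpolyhedra. The empty
polyhedron is good and splits.
\end{definition}

\begin{lemma}\label{l:connect}
A connected complex which is a union of two good subcomplexes is a union of two
collapsible subcomplexes. Hence a connected $2$-polyhedron $P$ splits if and
only if $\plgcat(P)\le2$.
\end{lemma}

\begin{proof}
Add all missing vertices to each of the two subcomplexes. Then add, one at a
time, edges joining distinct components until the subcomplex is connected. The
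components stay contractible, and no triangle is added.
\end{proof}

\begin{lemma}\label{l:shrink}
Let $K$ be a good complex. A subcomplex $L$ is good in each of the following
cases.
\begin{enumerate}[(i)]
\item $K$ collapses to $L$.
\item $L$ contains all triangles of $K$.
\item $L$ consists of all simplices avoiding a vertex $v$, and the link of $v$
in $K$ contains no cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
The core of $L$ is empty in all cases, and (i) is clear.

(ii) An edge of degree $0$ lies on no cycle of the $1$-skeleton, since
$H_1(K)=0$. Deleting it splits a component into two parts. Each part is a
retract of that component, so it is contractible. We reach $L$ by deleting such
edges and then isolated vertices.

(iii) As long as the link of $v$ has an edge, it has a leaf $w$, and we
collapse through the free edge $vw$. This removes only simplices containing
$v$. When we stop, $L$ contains all remaining triangles, so (i) and (ii) apply.
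\end{proof}

\subsection{Passing to the core}

\begin{proposition}\label{p:core}
The polyhedron of a complex $K$ splits if and only if the polyhedron of
$C:=\core K$ splits.
\end{proposition}

\begin{proof}
Let $Q\subseteq|K|$ be a good subpolyhedron. Apply Lemma~\ref{l:core}(ii) in a
subdivision of $K$ in which $Q$ is a subcomplex. Together with
Lemma~\ref{l:shrink}(i),(ii), it shows that $Q\cap|C|$ is good. Hence a
splitting of $|K|$ restricts to a splitting of $|C|$.

Conversely, let $Q_1,Q_2$ be good subpolyhedra with union $|C|$. By
Lemma~\ref{l:core}(ii), $K$ arises from $C$ by adding vertices and edges and
then reversing collapses through free edges. We extend the cover along these
steps; similar extensions appear in~\cite{Bor}. First add all vertices of $K$
to both pieces. For each added edge, give one half to $Q_1$ and the other half
to $Q_2$. When a triangle $abc$ is attached along $ab\cup bc$, let
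$p\colon abc\to ab\cup bc$ be the projection parallel to the median from $b$.
Replace $Q_i$ by $Q_i\cup p^{-1}(Q_i)$. This polyhedron deformation retracts to
$Q_i$ along the fibers of $p$.

The final pieces cover $|K|$ and have contractible components. Their cores are
unions of triangles of $C$. Inside $|C|$ we have added only finitely many
points, so the cores are still empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exp}]
Take circles $C_0,\dots,C_k$, and let $P$ be the union of the mapping cylinders
of double covers $C_i\to C_{i-1}$ for $1\le i\le k$. Each cylinder needs a
bounded number of simplices. Since $P$ collapses to $C_0$, it has empty core
and is not contractible. Thus $\plgcat(P)=2$ by Proposition~\ref{p:core} and
Lemma~\ref{l:connect}.

Let $M=M_1\cup M_2$ be a triangulation of $P$ with $M_1,M_2$ collapsible. The
circle $C_k$ is the union of the free edges of $M$. It carries an integral
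cycle $z$ with coefficients $\pm1$, which represents $2^k$ times a generator of
$H_1(P;\Z)\cong\Z$. Distribute its edges so that $z=z_1+z_2$ with $z_i$ in
$M_i$. The Mayer--Vietoris map
\[
H_1(P;\Z)\to\tilde H_0(M_1\cap M_2;\Z),\qquad [z]\mapsto[\partial z_1],
\]
is an isomorphism. Therefore $M_1\cap M_2$ has two components, and the
coefficients of $\partial z_1$ on either of them sum to $\pm2^k$. Each edge of
$z_1$ contributes at most $1$ to this sum in absolute value. So $z_1$ has at
least $2^k$ edges.
\end{proof}

\subsection{Covers with minimal overlap}

We encode a cover by coloring vertices with $0$, $1$ and $2$. Color $0$ stands
for membership in both pieces. An edge is \emph{mixed} if its ends have colors
$1$ and $2$. A triangle is \emph{rainbow} if it has all three colors. The
following proposition is the main tool for both parts of Theorem~\ref{t:main}.

\begin{proposition}\label{p:minimal}
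Let $K$ be a locked complex such that $|K|$ splits. Then there is a complex
$K'$, which is the barycentric subdivision of a subdivision of $K$, and a
coloring of its vertices with classes $V_0,V_1,V_2$ such that the following
holds for
\[
K_0:=K'[V_0],\qquad K_1:=K'[V_0\cup V_1],\qquad K_2:=K'[V_0\cup V_2].
\]
\begin{enumerate}[(i)]
\item $K_1$ and $K_2$ are good.
\item Let $v\in V_0$. If the link of $v$ in $K'$ is a cycle, then all neighbors
of $v$ belong to $V_0$. If the link is a union of internally disjoint paths
between two vertices $u$ and $w$, then $u,w\in V_0$.
\item If $r$ is the number of rainbow triangles, then
\begin{equation}\label{e:main}
r+\sum_{\varepsilon\text{ mixed}}(\deg\varepsilon-2)\le2\chi(K)+2b_0(K_0).
\end{equation}
\end{enumerate}
\end{proposition}

Since $K'$ is locked, every term on the left side of \eqref{e:main} is
nonnegative. This is the reason for removing free edges first.

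\begin{proof}
Take a subdivision of $K$ which is a union of two good subcomplexes, and let
$K'$ be its barycentric subdivision. Then the vertex set of $K'$ can be written
as $U_1\cup U_2$ with $K'[U_1]$ and $K'[U_2]$ good. Among all pairs
$(U_1,U_2)$ with this property, choose one minimizing $|U_1|+|U_2|$. We stress
that only the vertices of $K'$ are required to be covered. Put
$V_0:=U_1\cap U_2$ and $V_i:=U_i\setminus V_0$. Then (i) holds.

Let $v\in V_0$ and $i\in\{1,2\}$. The link of $v$ in $K_i$ contains a cycle, as
otherwise Lemma~\ref{l:shrink}(iii) would allow us to remove $v$ from $U_i$.
Hence a vertex lying on all cycles of the link of $v$ in $K'$ belongs to both
$U_1$ and $U_2$. This gives (ii).

For (iii), let $m$ be the number of mixed edges. Let $q$ be the number of
triangles whose set of colors is exactly $\{1,2\}$. Such a triangle has two
mixed edges and a rainbow triangle has one, so
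$\sum_{\varepsilon\text{ mixed}}\deg\varepsilon=r+2q$. Thus the left side of
\eqref{e:main} equals $2(r+q-m)$. These $m$ edges and $r+q$ triangles are
exactly the simplices of $K'$ outside $K_1\cup K_2$, and $K_1\cap K_2=K_0$.
Therefore
\[
r+q-m=\chi(K)+\chi(K_0)-\chi(K_1)-\chi(K_2).
\]
By (i), $\chi(K_1),\chi(K_2)\ge0$. The complex $K_0$ has no nonzero $2$-cycle,
because $K_1$ has none. Hence $\chi(K_0)\le b_0(K_0)$, and \eqref{e:main}
follows.
\end{proof}

\section{NP membership of PL geometric category 2}\label{s:NP}

The plan is as follows. By \eqref{e:main}, the graph separating the three
colors consists of only linearly many arcs. These arcs may wind through $K$ in
a very complicated way. We therefore cut along them, triangulate the resulting
surfaces anew, and glue the surfaces back.

\subsection{Cutting along a graph}

\begin{definition}[Frame]
A \emph{frame} of a locked complex $X$ is a subcomplex $G$ of dimension at most
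$1$ which contains all singular edges and all vertices whose link is not a
cycle. The \emph{standard frame} consists of all vertices and all singular
edges.
\end{definition}

Given a frame $G$, take disjoint copies of the triangles of $X$. For every edge
outside $G$, glue the two triangles containing it along this edge. Sides are
glued only in pairs, so the result is a compact, possibly disconnected surface
$\Sigma(X,G)$. It comes with a projection $\pi\colon\Sigma(X,G)\to|X|$. The set
$B(X,G):=\pi^{-1}(|G|)$ consists of the boundary of the surface and finitely
many interior points, and $\pi$ restricts to a homeomorphism
\begin{equation}\label{e:cut}
\Sigma(X,G)\setminus B(X,G)\to|X|\setminus|G|.
\end{equation}
The construction commutes with subdivision. Hence a PL homeomorphism between
two pairs of the form $(|X|,|G|)$ lifts to a PL homeomorphism of their
surfaces.

\subsection{A triangulation of linear size}

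Theorem~\ref{t:linear} follows from the next proposition and
Lemma~\ref{l:connect}.

\begin{proposition}\label{p:small}
Let $K$ be a locked complex with $n$ simplices such that $|K|$ splits. Then
$|K|$ has a triangulation $M$ with $O(n)$ simplices which is a union of two
good subcomplexes. Moreover, each vertex and each singular edge of $K$
corresponds to a subcomplex of $M$.
\end{proposition}

\begin{proof}
Take $K'$ and the coloring from Proposition~\ref{p:minimal}. For
$c\in\{0,1,2\}$ let $R_c:=N(V_c)$, formed in $\sd K'$. Put $Q_i:=R_0\cup R_i$
for $i=1,2$. These two polyhedra cover $|K|$. They are good, because $Q_i$
deformation retracts to $|K_i|$ and every triangle of $K'$ contained in $Q_i$
belongs to $K_i$.

\begin{claim}\label{c:zero}
For every $\sigma\in K$, the vertices of $K'$ in the relative interior of
$\sigma$ either all have color $0$, or none of them has. Moreover,
$b_0(R_0)+b_0(R_1\cup R_2)\le n$.
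\end{claim}

\begin{proof}
These vertices induce a connected graph; for a triangle, this is
Observation~\ref{o:disk}. The link of a vertex interior to a triangle of $K$ is
a cycle. The link of a vertex interior to an edge $e\in K$ consists of $\deg e$
internally disjoint paths between its two neighbors on $e$. Thus
Proposition~\ref{p:minimal}(ii) gives the first statement. It follows that
$K'[V_0]$ and $K'[V_1\cup V_2]$ have at most $n$ components in total, which is
the second statement.
\end{proof}

Let $T$ be the following graph in $\sd K'$. For each edge $\varepsilon\in K'$
whose ends have different colors, join the midpoint of $\varepsilon$ to the
barycenters of all triangles containing $\varepsilon$. The edges $\varepsilon$
with colors $c,c'$ contribute exactly $R_c\cap R_{c'}$. In $T$, the midpoint of
$\varepsilon$ has degree $\deg\varepsilon\ge2$. The barycenter of a rainbow
triangle has degree $3$, and the other barycenters in $T$ have degree $2$. Call
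a vertex of $T$ \emph{branching} if its degree is at least $3$. A component of
$T$ with no branching vertex is a \emph{circle}.

\begin{claim}\label{c:graph}
The degrees of the branching vertices sum to at most $18n$, and $T$ has at most
$3n$ circles.
\end{claim}

\begin{proof}
By Claim~\ref{c:zero}, the right side of \eqref{e:main} is at most $4n$. We
have $d\le3(d-2)$ for $d\ge3$. Hence rainbow triangles and singular mixed edges
contribute at most $12n$ to the sum. Any other branching vertex is the midpoint
of an edge of $K'$ which has exactly one end of color $0$ and lies on a
singular edge $e\in K$. By Claim~\ref{c:zero}, there are at most two such
edges on $e$. Their total contribution is at most
$2\sum_{e\in K}\deg e\le6n$.

A circle avoids the rainbow triangles. So it lies in two of the sets
$R_0,R_1,R_2$ and misses the third. If it lies in $R_1\cap R_2$, it is a
component of $Q_1\cap Q_2=R_0\cup(R_1\cap R_2)$. The Mayer--Vietoris sequence
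\[
H_2(K)\to H_1(Q_1\cap Q_2)\to H_1(Q_1)\oplus H_1(Q_2)=0
\]
shows that there are at most $b_2(K)\le n$ such circles. Every other circle is
a component of $R_0\cap(R_1\cup R_2)\subseteq|T|$. By the sequence
\[
H_1(K)\to H_0\bigl(R_0\cap(R_1\cup R_2)\bigr)\to
H_0(R_0)\oplus H_0(R_1\cup R_2)
\]
and Claim~\ref{c:zero}, there are at most $b_1(K)+n\le2n$ of those.
\end{proof}

Let $S$ be the standard frame of $K$, and let $G$ be the frame of $\sd K'$ with
$|G|=|S|\cup|T|$. Write $\Sigma:=\Sigma(\sd K',G)$ and $B:=B(\sd K',G)$. The
\emph{nodes} of $G$ are the vertices of $K$, the branching vertices of $T$, and
one chosen vertex on each circle. There are $O(n)$ nodes. Every point of
$|S|\cap|T|$ is a branching vertex, so the nodes cut $|G|$ into open
\emph{arcs}. We \emph{mark} all preimages in $\Sigma$ of the nodes, and also
all preimages of two chosen points in each arc.

\begin{claim}\label{c:surface}
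The surface $\Sigma$ has a triangulation with $O(n)$ simplices in which all
marked points are vertices and all boundary vertices are marked.
\end{claim}

\begin{proof}
By Claim~\ref{c:graph}, $T$ contains at most $9n+3n$ arcs. Each of them has two
lifts in $\partial\Sigma$. A singular edge $e\in K$ containing $p_e$ points of
$T$ contains $p_e+1$ arcs, each with $\deg e$ lifts. These $p_e$ points have
degree $\deg e$ in $T$, so $\sum_e(p_e+1)\deg e\le18n+3n$. Thus
$\partial\Sigma$ consists of at most $45n$ lifted arcs and their endpoints.
Consequently, it has $O(n)$ marked points, with at least three on each boundary
circle.

An interior point of $\Sigma$ in $B$ lies over a vertex of $K$, since every
other vertex of $G$ has a connected link and is incident with an edge of $G$.
Distinct such points correspond to distinct components of vertex links in $K$.
So there are at most $3n$ of them. The total number $m$ of marked points is
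therefore $O(n)$.

Every component $F$ of $\Sigma$ contains a marked point. Otherwise $F$ would
miss $B$, and by \eqref{e:cut}, $\pi(F)$ would be a component of $|K|$
containing no vertex of $K$. Counting cells in \eqref{e:cut} gives
\[
-\chi(\Sigma)=\chi(G)-\chi(K)-\chi(B)\le O(n),
\]
because $\chi(G)$ is at most the number of nodes, $\chi(K)\ge-n$ and
$\chi(B)\ge0$. If $m_F$ is the number of marked points in $F$, we get
$\sum_F(m_F+2-\chi(F))\le3m-\chi(\Sigma)\le O(n)$. Now apply (S2) to each
component.
\end{proof}

Under $\pi$, each boundary edge of this triangulation maps homeomorphically
onto one of the three closed parts of an arc. Together with \eqref{e:cut}, this
presents $|K|$ as $O(n)$ triangles with some vertices identified and some sides
identified by PL homeomorphisms. We may make the identifications linear by
reparametrizing the sides and extending over each triangle by coning. Two
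barycentric subdivisions then give a simplicial triangulation $M$ of $|K|$ with
$O(n)$ simplices. The vertices and singular edges of $K$ are unions of nodes
and arcs, so they are subcomplexes of $M$.

Finally, two triangles of $\sd K'$ sharing an edge outside $T$ lie in the same
set $R_c$. Hence each $R_c$ is the image of a union of components of $\Sigma$.
Thus $Q_1$ and $Q_2$ are subcomplexes of $M$.
\end{proof}

\subsection{The certificate}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Compute the core $K$ of the input complex by greedy collapses, as in
Lemma~\ref{l:core}(ii). By Lemma~\ref{l:connect} and Proposition~\ref{p:core},
we have to certify that $|K|$ splits. We accept if $K$ is empty. Otherwise let
$S$ be the standard frame of $K$. The certificate consists of the following
data.
\begin{enumerate}[(1)]
\item A locked complex $M$ with $O(n)$ simplices, and two good subcomplexes
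whose union is $M$.
\item A frame $S_M$ of $M$, identified with a subdivision of the graph $S$. The
identification lists a vertex for each vertex of $S$ and a path for each edge
of $S$. We regard the vertices of a path as equally spaced on the edge, and we
subdivide the graph $B(K,S)$ accordingly.
\item An isomorphism of (multi)graphs $h\colon B(M,S_M)\to B(K,S)$ commuting
with the projections to $|S_M|=|S|$.
\item A bijection between the components of $\Sigma(M,S_M)$ and those of
$\Sigma(K,S)$, compatible with $h$, such that each matched pair satisfies the
condition in (S1).
\end{enumerate}
These data consist of $O(n)$ indices of $O(\log n)$ bits each. They can be
checked in polynomial time. Goodness is tested by greedy collapses. For (4), we
compute Euler characteristics and orient the orientable components. On each of
those, we test whether $h$ preserves the orientations of all boundary circles
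or reverses all of them. The other checks are immediate.

\begin{enumerate}[(a)]
\item \emph{A certificate exists $\implies$ $|K|$ splits.}

By (4) and (S1), $h$ extends to a PL homeomorphism
$\Sigma(M,S_M)\to\Sigma(K,S)$. By (3) and \eqref{e:cut}, the extension descends
to a bijection $|M|\to|K|$. This bijection is PL on every triangle, so it is a
PL homeomorphism. The images of the two subcomplexes in (1) are good and they
cover $|K|$.

\item \emph{$|K|$ splits $\implies$ a certificate exists.}

Take $M$ from Proposition~\ref{p:small}, and let $S_M$ be the subcomplex
corresponding to $|S|$. It is a frame, because $|K|\setminus|S|$ is a surface
without boundary. This gives (1) and (2). The PL homeomorphism $|M|\to|K|$
lifts to the cut surfaces, and the lift induces the data in (3) and (4). The
conditions on these data do not depend on the parametrization of the edges of
$S$.
\end{enumerate}

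Trying all certificates takes time $2^{O(n\log n)}$. This determines
$\plgcat(P)$, since the value $1$ is recognized in polynomial time and
$\plgcat(P)\le3$ by~\cite{Bor}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gcat}]
Omit the requirement of empty core from Definition~\ref{d:good}, so that `good'
only means that all components are contractible. Lemma~\ref{l:connect} then
holds with `contractible' and $\gcat$ in place of `collapsible' and $\plgcat$.
Lemma~\ref{l:shrink} and Propositions~\ref{p:core}, \ref{p:minimal}
and~\ref{p:small} hold with the same proofs, because emptiness of the core of a
piece was used there only to show that another piece has empty core. So
$\gcat(P)\le2$ if and only if there is a certificate as above in the new sense.
We can test all candidates with an oracle for contractibility.

Conversely, $P$ is contractible if and only if its reduced integral homology
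vanishes and $\gcat(P)\le2$. Indeed, if such a $P$ is a union of two
contractible subpolyhedra, their intersection is connected by the
Mayer--Vietoris sequence. Then $P$ is simply connected by van Kampen's theorem,
and it is contractible by the theorems of Hurewicz and Whitehead.
\end{proof}

\section{NP-hardness for contractible polyhedra}\label{s:hard}

A set of vertices of a digraph is \emph{acyclic} if the subdigraph it induces
has no directed cycle. Digraphs have no loops, but cycles of length $2$ are
allowed. Bokal, Fijav\v{z}, Juvan, Kayll and Mohar~\cite{BFJKM} proved that it
is NP-complete to decide whether the vertex set of a digraph can be partitioned
into two acyclic sets.

We may assume that every vertex has an outgoing arc. To achieve this, add two
new vertices forming a cycle of length $2$, and add an arc from every old
vertex to one of them. The answer does not change.

\subsection{The polyhedron of a digraph}

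\begin{definition}[The polyhedron $P_D$]
Let $D$ be a digraph on $[k]=\{1,\dots,k\}$ in which every vertex has an
outgoing arc, and put $\ell:=2k+5$. Take vertices $o,u_1,\dots,u_k$ and, for
each $j\in[k]$, two edges $x_j,y_j$ directed from $o$ to $u_j$. Consider the
closed walk
\[
W_j:=x_jx_j^{-1}\prod_{i\colon i\to j}y_iy_i^{-1},
\]
where the product runs over the arcs entering $j$, in any order. We obtain
$P_D$ by attaching, for each $j$, a polygon $\Delta_j$ along the walk
$x_jy_j^{-1}W_j^{\ell}$. Let $A_j$ denote the image of $\Delta_j$.
\end{definition}

Two barycentric subdivisions of the polygons give a triangulation $K$ of $P_D$,
computable in polynomial time. Every edge $x_i$ or $y_i$ occurs in some $W_j$,
so the edges of $K$ on it have degree at least $2\ell+1$. All other edges have
degree $2$. In particular, $K$ is locked. For $J\subseteq[k]$ put
\[
P_J:=y_1\cup\dots\cup y_k\cup\bigcup_{j\in J}A_j.
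\]

\begin{lemma}\label{l:gadget}
\leavevmode
\begin{enumerate}[(i)]
\item Every $P_J$ is contractible. In particular, $P_D=P_{[k]}$ is
contractible.
\item If $C$ is the vertex set of a directed cycle, then $\bigcup_{j\in C}A_j$
is a locked subcomplex of $K$.
\item If $J$ is acyclic, then $P_J$ is collapsible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the graph formed by all $y_i$ and by the $x_j$ with $j\in J$, the
attaching map of $\Delta_j$ is homotopic to $x_jy_j^{-1}$. Hence $P_J$ is
homotopy equivalent to a wedge of disks and segments.

(ii) Only the edges on $y_j$ with $j\in C$ could be free in the union. But
$y_j$ occurs in $W_{j'}$, where $j'$ is the successor of $j$ on the cycle.

(iii) The edges interior to a polygon have degree $2$. So, as in
Lemma~\ref{l:core}(i), the core of $P_J$ equals $\bigcup_{j\in C}A_j$ for some
$C\subseteq J$. The boundary of $\Delta_j$ traverses $y_j$ only once. Thus for
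each $j\in C$, the edge $y_j$ must occur in some $W_{j'}$ with $j'\in C$, which
means that $j\to j'$ is an arc. As $J$ is acyclic, this forces $C=\emptyset$.
Now use (i) and Lemma~\ref{l:core}(iii).
\end{proof}

\subsection{Correctness of the reduction}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
By Lemma~\ref{l:gadget}(i), it suffices to prove the following two
implications.

\begin{enumerate}[(a)]
\item \emph{$[k]$ has a partition into acyclic sets $J_1,J_2$ $\implies$
$\plgcat(P_D)\le2$.}

The polyhedra $P_{J_1}$ and $P_{J_2}$ cover $P_D$, and they are collapsible by
Lemma~\ref{l:gadget}(iii).

\item \emph{$\plgcat(P_D)\le2$ $\implies$ $[k]$ has a partition into two
acyclic sets.}

A cover may divide a polygon between the two pieces. The idea is that it cannot
divide the walk $W_j$ once the overlap is minimal. Such a division would be
repeated $\ell$ times around $\Delta_j$, which is more than \eqref{e:main}
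allows.

Apply Proposition~\ref{p:minimal} to $K$. Pull back $K'$ and its coloring to
the polygons. Observation~\ref{o:disk} then applies to each $\Delta_j$.
Together with Proposition~\ref{p:minimal}(ii), it shows that if an interior
vertex of $\Delta_j$ has color $0$, then all vertices of $\Delta_j$ do.
Likewise, if an interior vertex of $x_j$ or $y_j$ has color $0$, then all
vertices on that edge do, including its ends. Hence every component of $K_0$
contains one of $o,u_1,\dots,u_k$. Since $\chi(K)=1$, inequality
\eqref{e:main} gives
\begin{equation}\label{e:budget}
r+\sum_{\varepsilon\text{ mixed}}(\deg\varepsilon-2)\le2+2(k+1)<\ell.
\end{equation}

\begin{claim}\label{c:walk}
For every $j$, the walk $W_j$ lies in $K_1$ or in $K_2$.
\end{claim}

\begin{proof}
Suppose not. As $K_1$ and $K_2$ are induced subcomplexes, $W_j$ visits both
color $1$ and color $2$. In particular, no interior vertex of $\Delta_j$ has
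color $0$. Choose consecutive vertices $w_0,w_1,\dots,w_{s+1}$ of $K'$ along
$W_j$ such that $w_0$ and $w_{s+1}$ have distinct nonzero colors and
$w_1,\dots,w_s$ have color $0$. If $s=0$, then $w_0w_1$ is a mixed edge of
degree at least $2\ell+1$, contrary to \eqref{e:budget}. So $s\ge1$.

This sequence has $\ell$ copies on $\partial\Delta_j$, one in each repetition
of $W_j$. They are paths with pairwise disjoint sets of inner vertices. Fix one
copy. List the triangles of $\Delta_j$ around $w_1$, from the edge $w_0w_1$ to
the edge $w_1w_2$. Continue around $w_2$, and so on, up to the edge
$w_sw_{s+1}$. Consecutive distinct triangles in the list share an edge outside
$\partial\Delta_j$. Since $\partial\Delta_j$ is induced, this edge has an end
in the interior of $\Delta_j$, and that end has a nonzero color.

The first triangle contains $w_0$ and the last one contains $w_{s+1}$.
Therefore some triangle in the list has both nonzero colors. It also contains
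one of $w_1,\dots,w_s$, so it is rainbow. A rainbow triangle has only one
vertex of color $0$, so different copies give different triangles of
$\Delta_j$, and hence of $K'$. Thus $r\ge\ell$, contrary to \eqref{e:budget}.
\end{proof}

By Claim~\ref{c:walk}, there is a partition $[k]=J_1\cup J_2$ such that $W_j$
lies in $K_a$ whenever $j\in J_a$. Suppose that some $J_a$ contains the vertex
set $C$ of a directed cycle. Let $j\in C$, and let $j'$ be its successor. Then
$x_j$ occurs in $W_j$ and $y_j$ occurs in $W_{j'}$, so both edges lie in $K_a$.

We finish by uniqueness of fillings, an argument also used
in~\cite[Section~4.3]{ST}. Since $H_1(K_a)=0$, the cycle $x_j+y_j$ bounds a
$2$-chain in $K_a$. The sum of all triangles of $K'$ in $A_j$ has the same
boundary over $\Z_2$. The two chains are equal, because the contractible
$2$-complex $K'$ has no nonzero $2$-cycle. Hence $A_j\subseteq|K_a|$ for all
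$j\in C$. By Lemma~\ref{l:gadget}(ii), $K_a$ has nonempty core. This
contradicts Proposition~\ref{p:minimal}(i), so $J_1$ and $J_2$ are acyclic.
\qedhere
\end{enumerate}
\end{proof}

\end{document}
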